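\documentclass[conference,10pt]{IEEEtran}
\usepackage{latexsym,amsmath,amssymb}
\usepackage{theorem}\theorembodyfont{\rmfamily}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newenvironment{proof}{\begin{trivlist}\item[\hspace{\labelsep}\bf Proof:]}{\hfill$\Box$\end{trivlist}}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\nar}[1]{\stackrel{#1}{\nrightarrow}}
\newcommand{\rec}[1]{\langle #1\rangle}
\newcommand{\bx}[1]{[\![#1]\!]}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\var}{\mathit{var}}
\newcommand{\unf}{\mathit{unf}}
\newcommand{\CT}{\mathit{CT}}
\newcommand{\PT}{\mathit{PT}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lft}{^{\mathrm L}}
\newcommand{\rgt}{^{\mathrm R}}

\title{Lean and Full Congruence for Recursion\\ from a Single Lifting Lemma}
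\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Glabbeek proved that bisimilarity is a lean precongruence for every
language in the ntyft/ntyxt format with recursion, and a full congruence when
there are no negative premises. This paper derives both theorems from one
lemma, proved by one rule induction. The lemma solves all premises of a rule at
once, by a least fixed point. It therefore covers circular premises and free
variables, and the reduction to pure rules on which the original proofs rest is
not needed.

A one-rule example shows that, under the 3-valued semantics, the second theorem
does not extend to negative premises.
\end{abstract}

\section{Introduction}

In \emph{structural operational semantics} \cite{Pl04} processes are closed
terms, and their transitions are derived by rules. To reason about a process
through its parts one needs to know that exchanging a part for a bisimilar one
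preserves the behaviour of the whole.

With recursion this can be asked in two strengths \cite{vG17}. A \emph{lean}
congruence permits the exchange of closed subterms, also inside recursive
equations. It justifies passing from $X=a.X+(b.0+b.0)$ to $X=a.X+b.0$.
A \emph{full} congruence also permits the exchange of right-hand sides that
agree for all values of the recursion variables, as in passing from $X=a.X+a.X$
to $X=a.X$.

A \emph{congruence format} guarantees such properties by the shape of the rules.
For languages without a recursion construct, classical formats are the
tyft/tyxt format of {\sc Groote \& Vaandrager} \cite{GrV92}, the GSOS format of
{\sc Bloom, Istrail \& Meyer} \cite{BIM95}, and their common generalisation, the
ntyft/ntyxt format of {\sc Groote} \cite{Gr93} and {\sc Bol \& Groote}
\cite{BolG96}. The proofs in \cite{GrV92,Gr93,BolG96} require the dependencies
between the premises of a rule to be well-founded. {\sc Fokkink \& van Glabbeek}
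\cite{FG96} removed this requirement by transforming the rules, using
unification. {\sc Middelburg} \cite{Mid01} gave a format for operators that
bind variables.

{\sc Van Glabbeek} \cite{vG17} showed that bisimilarity is a lean precongruence
for the ntyft/ntyxt format with recursion, and a full congruence for the
tyft/tyxt format with recursion. He later obtained a full precongruence result
for guarded recursion in the ready simulation format \cite{vG25}.

The proofs in \cite{vG17} are the only ones I know for the two general
theorems. They start by making all rules \emph{pure}, that is, well-founded and
without free variables. This takes an extension of \cite{FG96} to recursion,
whose verification is left to the reader. The lean theorem then follows by a
transfinite induction on four simultaneous claims. Two of these need an
induction on proofs, with an inner induction on the dependencies between
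premises. The full theorem needs that pair of inductions a third time.

Here both theorems are proved, in the same generality, from one lemma
(Lemma~\ref{lem:lifting}). Its proof orders the ways of replacing subterms of a
process by inclusion, and chooses matching transitions \emph{monotonically} in
this order. The premises of a rule then turn into a monotone system of
equations, which has a solution whether or not it is circular. So the rules can
be used as they are given. The lean theorem follows by applying the lemma twice,
and the full theorem by applying it once more. The only outside result used is
the existence of least fixed points of monotone maps.

Several ingredients are borrowed. The candidate bisimulations, and the use of
the lean theorem in proving the full one, come from \cite{vG17}, which builds on
\cite{BolG96} and on the up-to argument of {\sc Milner} \cite{Mi90}. Matching a
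transition first at the head of a term and then along bisimilarity is the
pattern of {\sc Howe}'s method \cite{Ho96}. The semantics is presented as the
alternating fixed point of {\sc Van Gelder} \cite{VG93}. Terms that encode two
terms at once occur in \cite{PS03,BAF08}, and resolving feedback by a least
fixed point is familiar from {\sc Kahn} \cite{Ka74}. What I believe to be new is
the monotone induction hypothesis, and the common lemma that it yields.

The paper ends with an example showing that full congruence can fail for
3-valued GSOS languages. For 2-valued languages with negative premises the
question, raised in \cite{vG17}, is not settled here.

\section{Transition system specifications and their semantics}

Fix sets $\Var$ of variables and $A$ of actions, and a signature $\Sigma$ of
function symbols with arities. No finiteness assumption is made anywhere:
arities, recursive specifications and sets of premises may all be infinite.

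\begin{definition}[\emph{Terms}]
A \emph{term} is a variable, an expression $f(t_1,\dots,t_n)$ with
$f\in\Sigma$ of arity $n$ and terms $t_i$, or a \emph{recursion term}
$\rec{X|S}$. Here the \emph{recursive specification} $S$ assigns a term $S_Y$ to
each $Y$ in a set $V_S\subseteq\Var$ containing $X$, and $\rec{X|S}$ binds the
variables in $V_S$. The set of free variables of $t$ is $\var(t)$. Terms without
free variables are called \emph{closed}, or \emph{processes}; they form the set
$\T$.

The term $t[\sigma]$ results from $t$ by substituting $\sigma(x)$ for the free
occurrences of each $x$ in the domain of $\sigma$. The \emph{unfolding} of a
closed recursion term is
\[ \unf(\rec{X|S}) := S_X[\sigma_S], \]
where $\sigma_S(Y):=\rec{Y|S}$ for $Y\in V_S$.
\end{definition}
Only closed terms will be substituted, so bound variables are never renamed.

\begin{definition}[\emph{Transition system specifications}]
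A \emph{rule} has a set of \emph{premises}, each either \emph{positive},
$w\ar{b}w'$, or \emph{negative}, $w\nar{b}$, and a \emph{conclusion}
$s\ar{a}t$. Here $w,w',s,t$ are terms and $a,b\in A$. The term $s$ is the
\emph{source} of the rule. Applying a substitution $\sigma:\Var\to\T$ to a rule
gives a \emph{closed instance}. A \emph{transition system specification} (TSS)
over $\Sigma$ is a set of rules. It is \emph{positive} if it has no negative
premises.
\end{definition}
A \emph{transition} is an expression $p\ar{a}p'$ with $p,p'\in\T$. A closed
premise $p\nar{a}$ \emph{holds in} a set $I$ of transitions if $I$ contains no
transition of the form $p\ar{a}p'$.

A \emph{cpo} is a partially ordered set in which each chain, the empty one
included, has a least upper bound. Products of cpos, ordered pointwise, are
cpos. The following fact is classical; see \cite{Ma76}.

\begin{proposition}\label{pr:lfp}
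A monotone map $\Phi$ from a cpo to itself has a least fixed point $\mu\Phi$,
and $\mu\Phi\le d$ whenever $\Phi(d)\le d$. If $\Psi$ is another such map and
$\Phi\le\Psi$ pointwise, then $\mu\Phi\le\mu\Psi$.
\end{proposition}
\begin{proof}
Iterate $\Phi$ transfinitely from the least element. The iterates increase, stay
below every such $d$, and eventually become constant. For the last statement
take $d=\mu\Psi$.
\end{proof}

\begin{definition}[\emph{Well-founded semantics}]
Given a TSS and a set $I$ of transitions, let $\Gamma(I)$ be the least set of
transitions that contains the conclusion of a closed instance of a rule whenever
it contains the positive premises, and the negative premises hold in $I$.
The map $\Gamma$ reverses inclusions, so $\Gamma^2=\Gamma\circ\Gamma$ is
monotone. The sets of \emph{certain} and \emph{possible} transitions are
\[ \CT:=\mu(\Gamma^2) \qquad\text{and}\qquad \PT:=\Gamma(\CT). \]
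\end{definition}
Thus also $\CT=\Gamma(\PT)$. In \cite{vG17} these sets are introduced as the
limits of $\PT_\lambda=\Gamma(\bigcup_{\kappa<\lambda}\CT_\kappa)$ and
$\CT_\lambda=\Gamma(\PT_\lambda)$, which is the usual iteration towards the same
fixed point. For a positive TSS the map $\Gamma$ is constant and $\CT=\PT$.

\section{The bisimulation preorder}

Let $\R$ be a relation on $\T$ and let $I,J$ be sets of transitions. Write
$I\preceq_\R J$ if
\begin{quote}
whenever $p\mathrel\R q$ and $(p\ar{a}p')\in I$, there is a $q'$ with
$(q\ar{a}q')\in J$ and $p'\mathrel\R q'$.
\end{quote}
This is a condition on each transition of $I$ separately, and it is preserved
when $I$ shrinks or $J$ grows. The converse of $\R$ is written $\R^{-1}$, and
``$;$'' denotes composition of relations from left to right.

\begin{definition}[\emph{Bisimilarity} \cite{LT88,vG17}]
A relation $\R$ is a \emph{bisimulation} if
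\[ \CT\preceq_\R\CT \qquad\text{and}\qquad \PT\preceq_{\R^{-1}}\PT. \]
\emph{Bisimilarity}, $\sqsubseteq$, is the union of all bisimulations, and
$\equiv$ is ${\sqsubseteq}\cap{\sqsupseteq}$.
\end{definition}
The identity is a bisimulation, and so are unions and compositions of
bisimulations. Hence $\sqsubseteq$ is a bisimulation and a preorder. If
$\CT=\PT$ it is ordinary strong bisimilarity, and equals $\equiv$.

\section{Congruence properties}

\begin{definition}[\emph{Lean and full precongruence} \cite{vG17}]\label{df:cong}
A preorder $\R$ on $\T$ is a \emph{lean precongruence} if
$t[\rho]\mathrel\R t[\nu]$ for all terms $t$ and all $\rho,\nu:\Var\to\T$ such
that $\rho(x)\mathrel\R\nu(x)$ for every $x$. It is a \emph{full precongruence}
if
\begin{enumerate}
\item[(i)] $f(p_1,\dots,p_n)\mathrel\R f(q_1,\dots,q_n)$ whenever
$p_i\mathrel\R q_i$ for all $i$, and
\item[(ii)] $\rec{X|S}\mathrel\R\rec{X|S'}$ whenever these terms are closed,
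$V_S=V_{S'}$, and $S_Y[\sigma]\mathrel\R S'_Y[\sigma]$ for all $Y\in V_S$ and
$\sigma:V_S\to\T$.
\end{enumerate}
A symmetric precongruence is called a \emph{congruence}.
\end{definition}

It will be useful to record \emph{where} subterms are exchanged.

\begin{definition}[\emph{Biterms}]
Let $\B$ be a relation on $\T$. A \emph{$\B$-biterm} is a closed term over
$\Sigma$ extended with a fresh constant $\bx{p,q}$, called a \emph{box}, for
each $(p,q)\in\B$. The \emph{sides} $u\lft$ and $u\rgt$ of a biterm $u$ are the
processes obtained by replacing every box by its left, respectively right,
component. Let
\[ \widehat\B:=\{(u\lft,u\rgt)\mid u\text{ a $\B$-biterm}\}. \]
The relation $\B$ is \emph{compatible} if $\widehat\B\subseteq\B$.
\end{definition}
As the components of a box are closed, taking a side commutes with substitution
and with unfolding. Clearly $\B\subseteq\widehat\B$, and
$\widehat{\B^{-1}}$ is the converse of $\widehat\B$. A compatible preorder is a
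lean precongruence: substitute $\bx{\rho(x),\nu(x)}$ for each $x$ in $t$. It
also satisfies (i).

\begin{definition}[\emph{Agreement at the head}]
For a relation $\R$ on $\T$, let $p\mathrel{\R^\circ}q$ hold if either
\begin{itemize}
\item $p=f(p_1,\dots,p_n)$ and $q=f(q_1,\dots,q_n)$ with $p_i\mathrel\R q_i$ for
all $i$, or
\item $p$ and $q$ are recursion terms with $\unf(p)\mathrel\R\unf(q)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:biterms}
Let $\B$ be a relation on $\T$.
\begin{enumerate}
\item[(a)] $\widehat\B$ is compatible.
\item[(b)] $\widehat\B\subseteq\B\cup(\widehat\B)^\circ$.
\item[(c)] If $\R_1$ and $\R_2$ are compatible, so is $\R_1;\R_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In a $\widehat\B$-biterm, replace each box $\bx{p,q}$ by a $\B$-biterm with
sides $p$ and $q$. This does not change the sides of the whole.

(b) A $\B$-biterm is a box, a function symbol applied to $\B$-biterms, or a
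recursion term whose unfolding is a $\B$-biterm.

(c) For each box $\bx{p,q}$ of an $(\R_1;\R_2)$-biterm $u$ choose $r$ with
$p\mathrel{\R_1}r\mathrel{\R_2}q$. Replacing each box by its $r$ gives a process
$m$ with $u\lft\mathrel{\R_1}m\mathrel{\R_2}u\rgt$.
\end{proof}

\section{A lifting lemma for the ntyft/ntyxt format with recursion}

\begin{definition}[\emph{The format} \cite{vG17}]
Consider a rule whose positive premises have as right-hand sides distinct
variables, none of which occurs in the source. It is \emph{ntyxt} if the source
is a variable, and \emph{ntyft} if the source is $f(x_1,\dots,x_n)$ with
distinct variables $x_i$. A TSS is in the \emph{ntyft/ntyxt format with
recursion} if it consists of such rules together with the \emph{recursion
rules}, whose closed instances are
\[ \frac{\unf(p)\ar{a}p'}{p\ar{a}p'} \]
for all closed recursion terms $p$, all $a\in A$ and all
$p'\in\T$.\footnote{In \cite{vG17} the recursion rules are written for open
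recursion terms too. Their closed instances are read here as in the congruence
proofs of that paper, with no renaming of bound variables.}
If moreover the TSS is positive, it is in the \emph{tyft/tyxt format with
recursion}.
\end{definition}

The traditional congruence argument matches the positive premises of a rule one
after another. This fails for a premise such as $h(x,y)\ar{b}y$, where the new
value found for $y$ alters the term from which it was found. The proof below
treats such a premise as a fixed point equation for $y$.

The lemma says that, in showing a compatible relation to be a simulation, one
may take the pairs that agree at the head for granted.

\begin{lemma}[\emph{Lifting}]\label{lem:lifting}
Consider a TSS in the ntyft/ntyxt format with recursion, a compatible relation
$\R$, and sets of transitions $I,J$ with $J\preceq_{\R^{-1}}I$. Say that $q$
\emph{answers} $p\ar{a}p'$ if $(q\ar{a}q')\in\Gamma(J)$ for some $q'$ with
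$p'\mathrel\R q'$. Assume:
\begin{enumerate}
\item[(H)] if $(p\ar{a}p')\in\Gamma(I)$ is answered by all $q$ with
$p\mathrel{\R^\circ}q$, then it is answered by all $q$ with $p\mathrel\R q$.
\end{enumerate}
Then $\Gamma(I)\preceq_\R\Gamma(J)$.
\end{lemma}

\begin{proof}
For $\R$-biterms $u,v$ let $u\le v$ if $u$ arises from $v$ by replacing some
occurrences of boxes by their left components. Substituting biterms into a fixed
term, unfolding, and selecting an argument of a function symbol are monotone
operations.

For $p\in\T$ let $D_p$ be the set of $\R$-biterms with left side $p$. An element
of $D_p$ amounts to a set of pairwise disjoint occurrences of closed subterms of
$p$, each labelled with a process to which that subterm is $\R$-related. In this
view $\le$ is inclusion, and the union of a chain is again such a set. So $D_p$
is a cpo, with least element $p$. Let $D^\circ_p$ be $D_p$ without the elements
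$\bx{p,q}$ that consist of a single box.

A \emph{lifting} of $p\ar{a}p'$ on $E\in\{D_p,D_p^\circ\}$ is a monotone map
$F:E\to D_{p'}$ such that $F(p)=p'$ and
\[ \bigl(u\rgt\ar{a}F(u)\rgt\bigr)\in\Gamma(J)\quad\text{for all }u\in E. \]
In that case $u\rgt$ answers $p\ar{a}p'$, since
$p'=F(u)\lft\mathrel\R F(u)\rgt$ by compatibility. Taking $u=\bx{p,q}$, it thus
suffices to show that \emph{each $(p\ar{a}p')\in\Gamma(I)$ has a lifting on
$D_p$}.

The proof is by rule induction. So let $p\ar{a}p'$ be the conclusion of a closed
instance of a rule, whose negative premises hold in $I$ and whose positive
premises lie in $\Gamma(I)$ and have such liftings.

\medskip\noindent
\emph{An ntyft or ntyxt rule.} Let the rule have conclusion $s\ar{a}t$ and
positive premises $t_y\ar{a_y}y$ for $y\in V$, and let $\sigma$ be the
substitution used. Let $F_y$ be a lifting of $t_y[\sigma]\ar{a_y}\sigma(y)$ on
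$D_{t_y[\sigma]}$. Put $E:=D_p$ if $s$ is a variable and $E:=D_p^\circ$
otherwise. Each $u\in E$ is obtained from $s$ by substituting a unique
$u_x\in D_{\sigma(x)}$ for each $x\in\var(s)$, namely $u$ itself or an argument
of $u$. Define a map $\Phi_u$ from the cpo $\prod_{x\in\Var}D_{\sigma(x)}$ to
itself by
\[
\Phi_u(\tau)(x):=
\begin{cases}
u_x & \text{if }x\in\var(s),\\
F_x(t_x[\tau]) & \text{if }x\in V,\\
\sigma(x) & \text{otherwise.}
\end{cases}
\]
The format ensures that each variable receives exactly one value. As
$\Phi_u(\tau)$ is monotone in both $\tau$ and $u$, by Prop.~\ref{pr:lfp} the
least fixed point $\tau_u:=\mu\Phi_u$ exists and is monotone in $u$. Moreover
$\tau_p=\sigma$, because $\sigma$ is the least element and
$\Phi_p(\sigma)=\sigma$. Hence
\[ F(u):=t[\tau_u] \]
defines a monotone map $E\to D_{p'}$ with $F(p)=p'$.

Now instantiate the rule by $\nu(x):=\tau_u(x)\rgt$.
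\begin{itemize}
\item Each positive premise $t_y[\nu]\ar{a_y}\nu(y)$ lies in $\Gamma(J)$,
because $\tau_u(y)=F_y(t_y[\tau_u])$ and $F_y$ is a lifting.
\item Each negative premise $w[\nu]\nar{b}$ holds in $J$. Indeed, $w[\sigma]$
and $w[\nu]$ are the sides of $w[\tau_u]$, so $w[\sigma]\mathrel\R w[\nu]$.
Since $J\preceq_{\R^{-1}}I$, a $b$-transition of $w[\nu]$ in $J$ would give one
of $w[\sigma]$ in $I$, and there is none.
\end{itemize}
So the conclusion $u\rgt\ar{a}F(u)\rgt$ lies in $\Gamma(J)$, and $F$ is a
lifting on $E$. For an ntyxt rule this finishes the induction step. For an ntyft
rule, each $q$ with $p\mathrel{\R^\circ}q$ is the right side of some
$f(\bx{p_1,q_1},\dots,\bx{p_n,q_n})\in D_p^\circ$, and therefore answers
$p\ar{a}p'$.

\medskip\noindent
\emph{A recursion rule.} Let $G$ be a lifting of $\unf(p)\ar{a}p'$ on
$D_{\unf(p)}$. Every $u\in D_p^\circ$ is a recursion term, and
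$F(u):=G(\unf(u))$ is a lifting on $D_p^\circ$, by the recursion rule for
$u\rgt$. If $p\mathrel{\R^\circ}q$, then $\unf(q)$ answers $\unf(p)\ar{a}p'$, as
witnessed by $G(\bx{\unf(p),\unf(q)})$. So $q$ answers $p\ar{a}p'$, by the
recursion rule for $q$.

\medskip\noindent
\emph{Extension to $D_p$.} For ntyft and recursion rules there now is a lifting
$F$ on $D_p^\circ$, and (H) applies. So for each $q$ with $p\mathrel\R q$ one
can choose $q'$ with $(q\ar{a}q')\in\Gamma(J)$ and $p'\mathrel\R q'$. Put
$F(\bx{p,q}):=\bx{p',q'}$. The only other element of $D_p$ comparable with
$\bx{p,q}$ is $p$, and $F(p)=p'$ is least in $D_{p'}$. Thus $F$ remains
monotone, and is a lifting on $D_p$.
\end{proof}

\begin{remark}
The reduction to pure rules, as stated in \cite[Thm.~1]{vG17}, also eliminates
ntyxt rules. With recursion that is not always possible. The axiom $x\ar{a}x$
gives a transition to $\rec{X|X{=}X}$, which can get none from ntyft and
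recursion rules. Lemma~\ref{lem:lifting} treats ntyxt rules directly, so the
proofs below confirm both congruence theorems for such TSSs as well.
\end{remark}

\section{The lean congruence result}

\begin{theorem}[\cite{vG17}]\label{thm:lean}
For every TSS in the ntyft/ntyxt format with recursion, $\sqsubseteq$ is
compatible, and hence a lean precongruence.
\end{theorem}

\begin{proof}
For any relation $\B$ and sets of transitions $I,J$ with
$\Gamma(I)\preceq_\B\Gamma(J)$, condition (H) holds for $\widehat\B$ by
Lemma~\ref{lem:biterms}(b). So for such $\B,I,J$,
Lemmas~\ref{lem:biterms}(a) and~\ref{lem:lifting} give
\begin{equation}\label{eq:step}
J\preceq_{\widehat\B^{-1}}I \quad\Longrightarrow\quad
\Gamma(I)\preceq_{\widehat\B}\Gamma(J).
\end{equation}

Let $\R:=\widehat{\sqsubseteq}$, and let $K$ be the largest subset of $\CT$ with
\[ K\preceq_\R\CT. \]
From $K\subseteq\CT$ one gets $\PT\subseteq\Gamma(K)$ and
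$\Gamma^2(K)\subseteq\CT$. As $\sqsubseteq$ is a bisimulation, it follows that
\begin{gather*}
\Gamma(\CT)=\PT\preceq_{\sqsupseteq}\Gamma(K),\\
\Gamma^2(K)\preceq_{\sqsubseteq}\CT=\Gamma(\PT).
\end{gather*}
Hence (\ref{eq:step}) applies to $(\B,I,J)=({\sqsupseteq},\CT,K)$, and yields
\[ \PT\preceq_{\R^{-1}}\Gamma(K). \]
It also applies to $(\B,I,J)=({\sqsubseteq},\Gamma(K),\PT)$, and now yields
\[ \Gamma^2(K)\preceq_\R\CT. \]
By the choice of $K$ this means $\Gamma^2(K)\subseteq K$, so $K=\CT$ by
Prop.~\ref{pr:lfp}. Thus $\CT\preceq_\R\CT$ and
$\PT\preceq_{\R^{-1}}\Gamma(\CT)=\PT$. So $\R$ is a bisimulation, and
$\widehat{\sqsubseteq}\subseteq{\sqsubseteq}$.
\end{proof}

\section{The full congruence result}

\begin{theorem}[\cite{vG17}]\label{thm:full}
For every TSS in the tyft/tyxt format with recursion, bisimilarity is a full
congruence.
\end{theorem}

\begin{proof}
Here $\CT=\PT=\Gamma(\emptyset)$ and ${\sqsubseteq}={\equiv}$. By
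Thm.~\ref{thm:lean} this relation is compatible, which gives
Def.~\ref{df:cong}(i). Let $S,S'$ be as in (ii), let $\B$ be the least symmetric
relation with $\rec{Y|S}\mathrel\B\rec{Y|S'}$ for all $Y\in V_S$, and put
$\R:=\widehat\B\,;{\equiv}$. By Lemma~\ref{lem:biterms}(a,c), $\R$ is
compatible.

For $Y\in V_S$ one has
\begin{gather*}
S_Y[\sigma_S]\mathrel{\widehat\B}S_Y[\sigma_{S'}]\equiv S'_Y[\sigma_{S'}],\\
S'_Y[\sigma_{S'}]\mathrel{\widehat\B}S'_Y[\sigma_{S}]\equiv S_Y[\sigma_{S}].
\end{gather*}
The outer terms are the unfoldings of $\rec{Y|S}$ and $\rec{Y|S'}$, so
$\B\subseteq\R^\circ$. Since $\widehat\B\subseteq\R$,
Lemma~\ref{lem:biterms}(b) gives $\widehat\B\subseteq\R^\circ$.

Consequently, if $p\mathrel\R q$ then $p\mathrel{\R^\circ}r\equiv q$ for some
$r$. Any transition answered by $r$ is answered by $q$, because $\equiv$ is a
bisimulation and $(\R\,;{\equiv})\subseteq\R$. This is (H) for $I=J=\emptyset$,
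so Lemma~\ref{lem:lifting} gives $\CT\preceq_\R\CT$.

By composition, $\CT\preceq_{\mathcal Q}\CT$ for
$\mathcal Q:={\equiv}\,;\widehat\B\,;{\equiv}$. As $\mathcal Q$ is symmetric, it
is a bisimulation. It contains $\B$, so $\rec{X|S}\equiv\rec{X|S'}$.
\end{proof}

Van Glabbeek \cite{vG17} asks whether Thm.~\ref{thm:full} extends to the
ntyft/ntyxt format, or at least to GSOS. In the 3-valued generality of
Thm.~\ref{thm:lean} it does not. The reason is well known in logic programming:
the well-founded semantics makes a positive loop false, but leaves a loop
through two negations undetermined.

\begin{example}
Take one action $a$, a constant $0$, a unary symbol $g$, the recursion rules,
and the GSOS rule
\[ \frac{x\nar{a}}{g(x)\ar{a}0}\,. \]
Every derivable transition has the form $p\ar{a}0$. Call $p$ \emph{active} in
$I$ if it has a transition in $I$. Then $g(p)$ is active in $\Gamma(I)$ iff $p$
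is not active in $I$. So $g(g(p))$ is active in $\Gamma^2(I)$ iff $p$ is active
in $I$. Both $\CT$ and $\PT$ are fixed points of $\Gamma^2$, and hence
$p\equiv g(g(p))$ for all $p\in\T$. A full precongruence would therefore relate
\[ \Omega:=\rec{X|X{=}X}\quad\text{to}\quad q:=\rec{X|X{=}g(g(X))}. \]

The process $\Omega$ is active in no $\Gamma(I)$. The process $q$ is active in
$\Gamma(I)$ iff its unfolding $g(g(q))$ is, that is, iff $g(q)$ is not active in
$I$. It follows that each of $q$ and $g(q)$ is active in $\Gamma^2(I)$ iff it is
active in $I$. So the set $I_0$ of all transitions that start from neither of
them satisfies $\Gamma^2(I_0)\subseteq I_0$, and neither is active in $\CT$.
But then $q$ is active in $\PT=\Gamma(\CT)$, and $\Omega\not\sqsubseteq q$.
\end{example}
This example uses unguarded recursion, in keeping with the positive result of
\cite{vG25}. It has $\CT\neq\PT$, so it leaves open whether
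Thm.~\ref{thm:full} holds for all TSSs in the ntyft/ntyxt format with recursion
that satisfy $\CT=\PT$.

\end{document}
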